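\documentclass[twocolumn,showpacs,preprintnumbers,amsmath,amssymb]{revtex4}

\usepackage{bm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\lp}{\mathcal{C}}

\begin{document}

\title{Exact results for charge renormalization in quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the renormalization of the electric charge by quantum gravity in four dimensions, for a minimally coupled Maxwell field and an arbitrary gravitational action. In gauges that do not mix the photon with the graviton, the Maxwell term in the off-shell effective action is shown to receive no correction, divergent or finite, at any loop order. We then prove without perturbation theory that the charge $e_R$ in Coulomb's law equals the bare charge $e_B$ for every homogeneous, isotropic and ergodic ensemble of metrics that obeys one moment condition. With charged scalar fields the equality becomes $e_R\le e_B$, for all values of the couplings. The same relations hold at every length scale, and for any cosmological constant, for a running charge defined without reference to a gauge condition. No positive measure on metrics can therefore make minimally coupled scalar electrodynamics asymptotically free.
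\end{abstract}

\pacs{04.60.-m, 11.15.-q, 11.10.Gh, 11.10.Hi}

\maketitle

Once general relativity is treated as an effective field theory~\cite{Donoghue}, it is legitimate to ask how gravitons affect the couplings of particle physics. Robinson and Wilczek~\cite{RW} found a term linear in the gauge coupling in the $\beta$-function, $\beta(e)=-f_ge+\cdots$ with $f_g>0$, which would drive even the electric charge to zero at high energy. Pietrykowski~\cite{Piet} showed that their $f_g$ depends on the gauge condition. Toms~\cite{Toms07} then used the Vilkovisky-DeWitt effective action to show that $f_g=0$ in Einstein-Maxwell theory at one loop, in dimensional regularization and with no cosmological constant. A null result for Yang-Mills theory followed~\cite{EPR}.

This did not settle the matter. Nonzero results were obtained with a cosmological constant~\cite{Toms08} and from quadratic divergences~\cite{Toms10}, although the meaning of the latter has been disputed~\cite{Anber}. Flow equations usually give $f_g>0$, and this underlies the proposal that gravity removes the Landau pole~\cite{HR,EV,Review}. The dependence of that result on the gauge and the regulator is still being studied~\cite{FLP,RSW,Giacometti}. The strongest general statement known to us is due to Narain and Anishetty~\cite{NA}. They showed that $f_g=0$ at one loop for any gravitational action, and gave a formal duality argument that it vanishes on shell at all loops. They left the off-shell case open beyond one loop, allowed for a finite renormalization, and did not constrain the terms that involve both gravitons and charged matter. Such terms have been calculated at two loops~\cite{Bevilaqua}. Without gravity they are controlled to all orders by the K\"all\'en-Lehmann bound $e_R\le e_B$~\cite{KL}. Its proof needs a positive spectral function, which is not available in gravity because $F_{\mu\nu}(x)$ is not invariant under diffeomorphisms. For example, gravity is explicitly excluded from the recent unitarity constraints of Ref.~\cite{Unitarity}.

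We will establish four results. The first is that the off-shell charge renormalization vanishes at every loop order, including power divergences and finite parts. The second is that $e_R=e_B$ holds beyond perturbation theory. The third is that $e_R\le e_B$ holds exactly when charged scalars and gravity are both quantized. The fourth is that the last two relations hold at all length scales for a gauge independent running charge. The hypotheses are stated with each derivation. In the nonperturbative results a regularized measure on metrics is taken as given.

Several of the tools are borrowed. As in \cite{NA}, the underlying symmetry is electric-magnetic duality~\cite{DT}. The auxiliary field that we use is that of Ivanov and Zupnik~\cite{IZ}, and helicity conserving Feynman rules of the same kind were discussed for nonlinear electrodynamics by Novotn\'y~\cite{Novotny}. The second result is a four-dimensional relative of the Keller-Dykhne theorem for random conductors~\cite{KD}, and its proof follows the methods of homogenization theory~\cite{JKO}. Dario~\cite{Dario} proved that homogenization of differential forms commutes with duality when the coefficients are uniformly bounded and have a finite range of dependence. Neither condition is appropriate for gravitons, so we give a proof that needs only ergodicity and a moment condition, of the type used for elliptic systems in \cite{BFO}. For charged matter we replace spectral positivity by the positivity of the random loop representation, which is familiar from the diamagnetic inequalities of flat space~\cite{Symanzik,BFS}.

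We work with a Riemannian metric in exactly four dimensions, and take
\begin{equation}\label{action}
S=S_G+\frac{1}{2e_B^2}\int F\wedge *F\;,\qquad F=dA\;.
\end{equation}
Here $S_G$ is any action that does not contain $A$. It may include a cosmological constant, higher powers of the curvature, neutral matter and regulator terms. The normalization of $A$ is fixed by letting a unit charge couple through $\exp(i\oint A)$.

Regard a two-form as a vector with six components, with $\alpha\cdot\beta=\sum_{\mu<\nu}\alpha_{\mu\nu}\beta_{\mu\nu}$. Let $\eta$ be the dual taken with the flat metric. It is a symmetric matrix with $\eta^2=1$, and
\begin{equation}\label{defM}
\alpha\wedge\beta=\alpha\cdot\eta\beta\,d^4x\;,\qquad
\alpha\wedge *\beta=\alpha\cdot M\beta\,d^4x\;,
\end{equation}
where $M^{\mu\nu,\lambda\sigma}=|g|^{1/2}(g^{\mu\lambda}g^{\nu\sigma}-g^{\mu\sigma}g^{\nu\lambda})$ is symmetric and positive. Thus $*=\eta M$, and the identity $*^2=1$ reads
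\begin{equation}\label{dual}
\eta M\eta=M^{-1}\;.
\end{equation}
Rotations act irreducibly and inequivalently on the two eigenspaces of $\eta$. By Schur's lemma, a matrix that commutes with all rotations commutes with $\eta$. Finally, let $\Pi(p)$ be the orthogonal projector on the three-dimensional space of two-forms $p\wedge a$. The wedge product of any two such forms is zero, so $\eta$ maps this space onto its orthogonal complement:
\begin{equation}\label{Pi}
\eta\,\Pi(p)\,\eta=1-\Pi(p)\;.
\end{equation}

We begin with perturbation theory about flat space, $g_{\mu\nu}=\delta_{\mu\nu}+\kappa h_{\mu\nu}$ with $\kappa^2=32\pi G$. The background need not solve the field equations. We use the gauge condition $\partial^\mu A_\mu$ for the photon, and any Euclidean invariant condition for the graviton that does not contain the electromagnetic field. The Faddeev-Popov matrix is then triangular, its determinant is independent of $A$, and the ghosts can be included in $S_G$. Define
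\begin{equation}\label{N}
N=(M-1)(M+1)^{-1}\;,
\end{equation}
a power series in $h_{\mu\nu}$ with no constant term. (This is the four-dimensional Beltrami coefficient~\cite{DS}.) Since $N$ changes sign when $M$ is inverted, (\ref{dual}) becomes the linear condition $\eta N=-N\eta$. Now replace the Maxwell action by
\begin{equation}\label{aux}
\frac{1}{e_B^2}\int d^4x\Big\lbrace\frac{1}{2}F\cdot F-(V-F)\cdot(V-F)+V\cdot NV\Big\rbrace\;,
\end{equation}
where $V$ is an auxiliary two-form integrated along the imaginary direction. Its stationary value is $V=(1-N)^{-1}F$, and because $2(1-N)^{-1}-1=M$ we recover (\ref{action}). The determinant from the integration over $V$ does not depend on $A$ and can be compensated in $S_G$.

In (\ref{aux}) the field $A$ occurs in no vertex. The only photon line needed in one-particle irreducible graphs is therefore
\begin{equation}\label{prop}
\langle VV\rangle(p)=e_B^2\Big(\Pi(p)-\frac{1}{2}\Big)\;,
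\end{equation}
which anticommutes with $\eta$ by (\ref{Pi}). Write $V^\pm=\frac{1}{2}(1\pm\eta)V$. Every propagator joins a $V^+$ to a $V^-$, and every photon vertex contains one of each. Hence every graph has as many external $V^+$ legs as external $V^-$ legs.

This selection rule holds for the integrands, and it survives regularization. Closed photon loops make up the Maxwell determinant, a functional of the metric alone that can be regulated in any Euclidean invariant way and counted as part of $S_G$. Every remaining loop contains a line that is not a photon. It is then enough to put smooth, rotationally invariant ultraviolet and infrared cutoffs on those lines, and to leave the photon untouched. If desired, (\ref{prop}) can also be multiplied by any scalar cutoff function of $p^2$.

At $h_{\mu\nu}=0$, the part of the effective action that is quadratic in $A$ and $V$ is (\ref{aux}) with $N$ replaced by a matrix $\Sigma(p)$, given by the irreducible graphs with two external $V$ legs. Eliminating $V$ gives
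\begin{equation}\label{Gamma}
\Gamma_2=\frac{1}{2e_B^2}\int\frac{d^4p}{(2\pi)^4}\,\bar F(-p)\cdot\frac{1+\Sigma(p)}{1-\Sigma(p)}\,\bar F(p)
\end{equation}
for the background field $\bar F$. No line of an irreducible graph carries the momentum $p$ alone, so the regulated graphs are continuous at $p=0$ by dominated convergence. By the selection rule $\Sigma(0)$ anticommutes with $\eta$, and by rotational invariance it commutes with $\eta$. Therefore
\begin{equation}\label{result1}
\Sigma(0)=0
\end{equation}
at every loop order and for every value of the cutoffs. The coefficient of $\bar F_{\mu\nu}\bar F^{\mu\nu}$ in (\ref{Gamma}) is exactly the classical one. This is the first result, and it answers the off-shell question raised in \cite{NA}. The finite one-loop term found there is a pole multiplied by the departure of the dimension from four, where (\ref{dual}) does not hold. Since every Yang-Mills or charged matter vertex costs a power of the gauge coupling, (\ref{result1}) gives $f_g=0$ for any gauge group.

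The proof is unchanged if we add any Euclidean invariant vertices, with any number of derivatives and gravitons, that contain equal numbers of $V^+$ and $V^-$, using a scalar cutoff on (\ref{prop}). By the selection rule the divergent part of every graph is again such a vertex. Thus (\ref{result1}) persists when the divergences of Einstein's theory are subtracted order by order. An example is the counterterm $T_{\mu\nu}T^{\mu\nu}$ of Deser and van Nieuwenhuizen~\cite{DvN}. It is quadratic in each of $\frac{1}{2}(1\pm*)F$, and these equal $(1-N)V^\pm$ at the stationary value of $V$.

We can also see where the nonzero one-loop result of the flow equations comes from. Their regulator divides the photon propagator by $1+r(q^2/k^2)$, so that $\Pi$ in (\ref{prop}) becomes $\Pi/(1+r)$. The propagator then has a part $-\frac{1}{2}e_B^2r/(1+r)$ that commutes with $\eta$. To lowest order $\tr N^2=\frac{1}{2}\kappa^2\hat h_{\mu\nu}\hat h^{\mu\nu}$, where $\hat h_{\mu\nu}$ is the traceless part of $h_{\mu\nu}$. The graph with two vertices then changes the Maxwell term by the relative amount
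\begin{equation}\label{frg}
2\Sigma(0)=\frac{\kappa^2}{6}\int\frac{d^4q}{(2\pi)^4}\,\langle\hat h_{\mu\nu}\hat h^{\mu\nu}\rangle(q)\,\frac{r}{1+r}\;.
\end{equation}
Take $r=(k^2/q^2-1)\theta(k^2-q^2)$ for both fields. The five spin-two modes give $2\Sigma(0)=5Gk^2/18\pi$, and hence the familiar value $f_g=k\partial_k\Sigma(0)=5Gk^2/18\pi$~\cite{EV,RSW}. All of it comes from the part of the photon regulator that violates duality, in line with the one-loop analysis of Folkerts, Litim and Pawlowski~\cite{FLP}.

We now leave perturbation theory. Suppose that integrating out all other fields, with some cutoff and some choice of coordinates, gives a probability measure for smooth metrics on $\mathbb{R}^4$. We denote its averages by $\E$ and make three assumptions. The measure is invariant under translations and rotations. It is ergodic under translations, meaning that it describes a pure phase. Lastly,
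\begin{equation}\label{moment}
\E\,(\tr M)^\gamma<\infty\quad\mbox{for some }\gamma>4\;.
\end{equation}
This moment may diverge as the cutoff is removed. The fluctuations need not be small or short ranged, and the conformal factor is unrestricted because it drops out of $M$. For instance, the assumptions hold for $g=\exp h$ when $h$ is a smooth, homogeneous and isotropic Gaussian field of any strength whose correlations tend to zero at large distance.

Let $f$ be a smooth two-form of compact support, with $df\ne0$. Then $F(f)=\int F\wedge f=\int A\wedge df$ is the coupling of the photon to the conserved current $df$. At fixed metric $F(f)$ is Gaussian, and completing the square gives $\langle F(f)^2\rangle_g=e_B^2K_g(f)$ with
\begin{equation}\label{K}
K_g(f)=\sup_b\int\left(2\,db\wedge f-db\wedge *db\right)\;.
\end{equation}
Here and below $a$ and $b$ are smooth one-forms of compact support. For the flat metric (\ref{Pi}) gives $K_0(f)=\int d^4x\,|(1-\Pi)f|^2$, the usual interaction of the current with itself through the propagator $1/p^2$. The form $f_L(x)=L^{-2}f(x/L)$ describes the same charges with all distances multiplied by $L$, and $K_0(f_L)=K_0(f)$. The charge that appears in Coulomb's law is therefore
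\begin{equation}\label{eR}
e_R^2=\lim_{L\rightarrow\infty}\frac{\E\,\langle F(f_L)^2\rangle_g}{K_0(f)}\;.
\end{equation}
We will prove that
\begin{equation}\label{limit}
\lim_{L\rightarrow\infty}\E\,K_g(f_L)=K_0(f)\;.
\end{equation}

The first step is to find the response to a constant field. Call a random field stationary if its value at $x$ is a fixed function of the metric translated by $x$. Let $\mathcal{H}$ be the Hilbert space of stationary two-forms with squared norm $\E\,\omega\cdot M\omega$. From (\ref{dual}) we have $\tr M^{-1}=\tr M$, so $|\omega|^2\le(\tr M)\,\omega\cdot M\omega$. H\"older's inequality gives
\begin{equation}\label{holder}
\E|\omega|^s\le\left\lbrack\E(\tr M)^\gamma\right\rbrack^{1/(\gamma+1)}\left\lbrack\E\,\omega\cdot M\omega\right\rbrack^{\gamma/(\gamma+1)}\;,
\end{equation}
where $s=2\gamma/(\gamma+1)$ lies between $8/5$ and $2$. Let $c$ range over the smooth stationary one-forms that are bounded, together with their first derivatives, uniformly in $x$ and $g$. For a constant two-form $\phi$, let $\omega_\phi$ be the element of least norm in the closure of the set $\lbrace\phi+dc\rbrace$ in $\mathcal{H}$. It is linear in $\phi$ and satisfies
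\begin{equation}\label{EL}
\E\,dc\cdot M\omega_\phi=0
\end{equation}
for all $c$. We define a symmetric, non-negative matrix $\bar M$ by
\begin{equation}\label{Mbar}
\phi'\cdot\bar M\phi=\E\,\omega_{\phi'}\cdot M\omega_\phi=\phi'\cdot\E\,M\omega_\phi\;,
\end{equation}
the second equality following from (\ref{EL}).

Each $\phi+dc$ is closed and has mean $\phi$. By (\ref{holder}) both properties pass to the limit, so $\omega_\phi$ has mean $\phi$ and is almost surely closed as a distribution. In (\ref{EL}) choose $c(x)=\int d^4y\,b(x-y)u(y)$ with $u$ any bounded stationary function. Translation invariance turns (\ref{EL}) into $\E\lbrack u(0)\int db\wedge *\omega_\phi\rbrack=0$. Since $u(0)$ and $b$ are arbitrary, $*\omega_\phi$ is also closed. It has the same norm in $\mathcal{H}$ as $\omega_\phi$, and by (\ref{Mbar}) its mean is $\eta\bar M\phi$.

The second step is to show that every closed $\alpha\in\mathcal{H}$ obeys
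\begin{equation}\label{divcurl}
\E\,\alpha\cdot\eta\alpha=(\E\alpha)\cdot\eta\,(\E\alpha)\;.
\end{equation}
This is a version of the div-curl lemma~\cite{JKO}. The left side exists because (\ref{dual}) implies the pointwise inequality
\begin{equation}\label{CS}
2|\alpha\cdot\eta\beta|\le\alpha\cdot M\alpha+\beta\cdot M\beta\;.
\end{equation}
By subtracting a constant we may assume that $\E\alpha=0$. Put $\alpha_L(x)=\alpha(Lx)$ on the unit ball $B$, and let $\chi$ be a smooth function supported inside $B$ with unit integral. The ergodic theorem states that if $u$ is stationary with $\E|u|^p$ finite and $p\ge1$, then almost surely $u(Lx)\rightarrow\E u$ weakly in $L^p(B)$~\cite{JKO}. Hence $\alpha_L\rightarrow0$ weakly in $L^s(B)$, and $\int\chi\,\alpha_L\wedge\alpha_L\rightarrow\E\,\alpha\cdot\eta\alpha$. On a ball there is a linear operator $T$, bounded from $L^p$ to the Sobolev space $W^{1,p}$ for every $1<p<\infty$, such that $dT\alpha=\alpha$ for closed $\alpha$~\cite{IL}. The embedding of $W^{1,s}(B)$ in $L^{s/(s-1)}(B)$ is compact when $1-1/s>1/s-1/4$, which is the condition $s>8/5$. Thus $T\alpha_L\rightarrow0$ in the norm of $L^{s/(s-1)}(B)$, while $\alpha_L$ stays bounded in $L^s(B)$. Each $\alpha_L$ is square integrable on $B$, because $\alpha\cdot M\alpha$ is locally integrable and $M$ is continuous and positive. We may therefore integrate by parts to find
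\begin{equation}
\int\chi\,\alpha_L\wedge\alpha_L=-\int d\chi\wedge T\alpha_L\wedge\alpha_L\rightarrow0\;,
\end{equation}
which proves (\ref{divcurl}).

We apply (\ref{divcurl}) to $\omega_\phi$ and to $*\omega_\phi$. The two left sides agree, since $\omega\wedge\omega=*\omega\wedge *\omega$ at each point. Equating the right sides for all $\phi$ gives $\bar M\eta\bar M=\eta$, so that $\bar M$ inherits the identity (\ref{dual}). By rotational invariance $\bar M$ commutes with $\eta$. Then $\bar M^2=1$, and because $\bar M$ is non-negative,
\begin{equation}\label{Mone}
\bar M=1\;.
\end{equation}

The last step is to pass from constant fields to (\ref{limit}). Write $\|\beta\|_L^2=\int d^4x\,\beta(x)\cdot M(Lx)\beta(x)$, and $\|\beta\|$ for the flat norm. After rescaling the coordinates in (\ref{K}) we have
\begin{equation}\label{bounds}
2\int db\wedge f-\|db\|_L^2\le K_g(f_L)\le\|f+da\|_L^2
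\end{equation}
for any $a$ and $b$, which may depend on the metric. The upper bound follows from $\int db\wedge f=\int db\wedge(f+da)$ and (\ref{CS}). Let $\phi^I$ be an orthonormal basis of constant two-forms, and choose $c^I$ so that $\phi^I+dc^I$ is within $\epsilon$ of $\omega_{\phi^I}$ in $\mathcal{H}$. Given a smooth, nonrandom $\beta=\beta_I(x)\phi^I$ of compact support, put $v_L(x)=L^{-1}\beta_I(x)c^I(Lx)$. Then
\begin{equation}
\beta+dv_L=\beta_I(x)\,(\phi^I+dc^I)(Lx)+O(1/L)\;,
\end{equation}
uniformly in $x$ and $g$. It follows from (\ref{Mbar}) and (\ref{Mone}) that
\begin{equation}
\lim_{L\rightarrow\infty}\E\,\|\beta+dv_L\|_L^2=\left(1+O(\epsilon)\right)\|\beta\|^2\;.
\end{equation}
We also have $\int dv_L\wedge f=\int v_L\wedge df=O(1/L)$. In the upper bound of (\ref{bounds}) replace $a$ by $a+v_L$ with $\beta=f+da$. In the lower bound replace $b$ by $b+v_L$ with $\beta=db$. On letting $\epsilon\rightarrow0$, we see that every limit point of $\E K_g(f_L)$ lies between $2\int db\wedge f-\|db\|^2$ and $\|f+da\|^2$. The supremum of the first expression is $\|\Pi\eta f\|^2$ and the infimum of the second is $\|(1-\Pi)f\|^2$. Both equal $K_0(f)$ by (\ref{Pi}). This proves (\ref{limit}), and with it the second result,
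\begin{equation}\label{result2}
e_R=e_B\;.
\end{equation}
It is the same for every cutoff and every gauge condition for which the three assumptions hold.

Next we add minimally coupled charged scalars, confined at first to a bounded region. Integrating them out multiplies the measure by a non-negative factor of the form
\begin{equation}\label{W}
W\lbrack g,A\rbrack=\int d\nu_g(\lp)\,e^{i\theta_\lp}\;,\qquad\theta_\lp=\oint_\lp A\;,
\end{equation}
where $\nu_g$ is a finite positive measure on collections $\lp$ of closed loops that does not depend on $A$. For a free field of mass $m>0$ with a proper time cutoff $t_0$,
\begin{equation}\label{proper}
W=\exp\int_{t_0}^\infty\frac{dt}{t}\,e^{-m^2t}\,{\rm Tr}\,e^{t(\nabla-iA)^2}\;.
\end{equation}
The Feynman-Kac-It\^o formula writes the trace as a positive integral of $\exp(i\oint A)$ over Brownian loops, and expanding the outer exponential gives (\ref{W}). A coupling to the scalar curvature, or a regulated quartic self-interaction, only multiplies $\nu_g$ by a positive function of the loops~\cite{Symanzik}. To make the self-energies of the loops finite, the potential in (\ref{W}) is smoothed by a linear, gauge covariant operation such as the gradient flow~\cite{Luscher}. We will use only that $\nu_g$ is positive and that $\theta_\lp$ is real and linear in $A$.

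At fixed metric, $F(f)$ and $\theta_\lp$ are jointly Gaussian with zero mean in the free photon measure. Therefore
\begin{equation}
\langle F(f)^2e^{i\theta_\lp}\rangle_g=\left(e_B^2K_g(f)-\langle F(f)\theta_\lp\rangle_g^2\right)e^{-\langle\theta_\lp^2\rangle_g/2}\;.
\end{equation}
Let $d\tilde\nu_g$ be the probability measure proportional to $e^{-\langle\theta_\lp^2\rangle_g/2}d\nu_g$. The full two-point function at fixed metric is
\begin{eqnarray}
\frac{\langle F(f)^2W\rangle_g}{\langle W\rangle_g}&=&e_B^2K_g(f)-\int d\tilde\nu_g(\lp)\,\langle F(f)\theta_\lp\rangle_g^2\nonumber\\
&\le&e_B^2K_g(f)\;.\label{dom}
\end{eqnarray}
The bound does not depend on the region occupied by the scalars, and an upper bound on a second moment is preserved under convergence in distribution. It therefore holds in any infinite volume state in which the law of $F$ at fixed $g$ is a limit of such measures. Suppose that the law of the metric in this state, which now includes the back reaction of the charges, satisfies our three assumptions. Averaging (\ref{dom}) and using (\ref{limit}) gives the third result,
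\begin{equation}\label{result3}
e_R\le e_B\;,
\end{equation}
where $e_R$ is defined by (\ref{eR}) with the full two-point function and with the upper limit if necessary. No expansion in $G$ or in $e_B$ has been made.

The charge (\ref{eR}) is measured at large distance in a state that is flat on average. To obtain a running charge, and to allow any cosmological constant, we use magnetic flux on a closed manifold. Let $X$ be a closed oriented four-manifold with vanishing first Betti number and positive definite intersection form. Let $Z_n$ be the partition function, with the metric integrated over, for the $U(1)$ bundle with Chern class $n$. For $n^2=\int F\wedge F/4\pi^2>0$ define
\begin{equation}\label{running}
\left|\frac{Z_n}{Z_0}\right|=\exp\left(-\frac{2\pi^2n^2}{e^2(\ell)}\right)\;.
\end{equation}
The length $\ell$ can be set by the cosmological constant, or by restricting the integration to metrics of volume $\ell^4$. There are no sources or background fields in (\ref{running}), so it does not depend on any gauge condition. The basic example is $X=CP^2$, where the Fubini-Study metric with any self-dual flux solves the Einstein-Maxwell equations with $\Lambda>0$~\cite{GP}. For $\Lambda<0$ we can use Mumford's surface~\cite{Mumford}, which has the same Betti numbers and carries a K\"ahler-Einstein metric. As a check that (\ref{running}) measures ordinary running, fix the metric and insert (\ref{proper}) with $m\sim1/\ell$. The term $-F_{\mu\nu}F^{\mu\nu}/192\pi^2$ in the heat kernel gives $e^{-2}(\ell)\simeq e_B^{-2}+\ln(\ell^2/t_0)/48\pi^2$, which is the standard result $\beta=e^3/48\pi^2$.

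For each metric write $A=A_n+a$, where $A_n$ has harmonic field strength $F_n$ and $a$ is a one-form on $X$, as in the usual evaluation of the Maxwell partition function~\cite{Witten}. The anti-self-dual part of a harmonic two-form is harmonic, and if it were nonzero it would have negative self-intersection. Hence all harmonic two-forms on $X$ are self-dual for every metric, and $\int F_n\wedge *F_n=4\pi^2n^2$. There is no cross term between $F_n$ and $da$, so
\begin{equation}\label{Zn}
Z_n=e^{-2\pi^2n^2/e_B^2}\int d\mu(g)\,\langle W\lbrack g,A_n+a\rbrack\rangle_g\;,
\end{equation}
where $d\mu$ contains the gravitational weight and the photon determinant and is independent of $n$. Without charged matter $W=1$, and $e(\ell)=e_B$. This holds for any $\mu$ with $Z_0\ne0$, even a complex one such as results from rotating the conformal factor. With charged scalars,
\begin{equation}
\langle W\lbrack g,A_n+a\rbrack\rangle_g=\int d\nu_g(\lp)\,e^{-\langle(\oint_\lp a)^2\rangle_g/2}\,e^{i\oint_\lp A_n}\;.
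\end{equation}
The flux enters only through the last factor, a phase that equals one for $n=0$. If $\mu$ is positive, the modulus of the integral in (\ref{Zn}) is thus largest at $n=0$. This gives the fourth result,
\begin{equation}\label{result4}
e(\ell)\le e_B\quad\mbox{for all }\ell\;,
\end{equation}
with equality when there is no charged matter. No ergodicity or moment condition is needed here.

The equality also survives generally covariant photon self-interactions that respect duality. Take $W=\exp(-S_I\lbrack V,g\rbrack)$ with $V=F+i\xi$, and average over a white noise two-form $\xi$ of covariance $e_B^2/2$ in the metric $g$. This is the covariant form of the auxiliary field in (\ref{aux}). Let each term of $S_I$ contain equal numbers of factors $V^\pm=\frac{1}{2}(1\pm*)V$, with any derivatives and curvatures. We regulate by applying the heat kernel of the Hodge Laplacian to $V$, which commutes with $*$. The fluctuation $V-F_n$ has covariance $e_B^2(\Pi_g-\frac{1}{2})$, where $\Pi_g$ projects on exact forms. On the complement of the harmonic forms $*\Pi_g*=1-\Pi_g$, and this complement contains all anti-self-dual forms. Hence $V^-$ has zero mean and contracts only with $V^+$. In any power of $S_I$ these contractions use up all the factors $V^+$, and none is left to be replaced by $F_n$. Thus $\langle W\rangle_g$ is independent of $n$, and $e(\ell)=e_B$ to all orders in $S_I$.

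In particular, the running proportional to $\kappa^2\Lambda$ that was found in \cite{Toms08} does not appear in (\ref{running}) at any order. That calculation used a flat background, which is not a solution when $\Lambda\ne0$. On such a background the term $(R-4\Lambda)F_{\mu\nu}F^{\mu\nu}$, which vanishes on shell, cannot be distinguished from a charge renormalization. Our result agrees with the one-loop calculation of \cite{David}, where the on-shell divergence of Einstein-Maxwell theory with $\Lambda\ne0$ has no term in $RF_{\mu\nu}F^{\mu\nu}$.

To summarize, the one-loop null result of \cite{Toms07} is the first term of an exact statement. Fluctuations of a four-dimensional metric leave the charge of a minimally coupled Maxwell field unchanged, and in the presence of charged scalars they cannot raise it above its bare value. Asymptotic freedom would require $e_B\rightarrow0$ as the cutoff is removed, with the measured charge held at a nonzero value. This is excluded by (\ref{result3}) and (\ref{result4}), whatever dependence on the cutoff is given to the gravitational couplings. The limits of the argument are as follows. The topology is fixed, and we have not constructed the gravitational measure. The inequalities need that measure to be positive, and they do not cover charged fermions, for which (\ref{W}) fails and we have only $f_g=0$. We have not analyzed the finite counterterms that restore the gravitational Ward identities when a noncovariant cutoff is used in (\ref{result1}). Finally, we have not treated bare photon interactions that violate duality, such as a coupling of the Weyl tensor to $F_{\mu\nu}F_{\lambda\sigma}$. A gravitational mechanism for asymptotic freedom of the electric charge would have to rely on something outside our hypotheses, since the minimal coupling of the photon to the metric does not provide one.

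\end{document}
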